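\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Dp}{Dp}
\newcommand{\afr}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\cfr}{\mathfrak c}
\newcommand{\dfr}{\mathfrak d}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\rfr}{\mathfrak r}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\spr}{\mathfrak s(\mathfrak{pr})}
\newcommand{\Mwf}{\mathcal M}
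\newcommand{\Nwf}{\mathcal N}
\newcommand{\Iwf}{\mathcal I}
\newcommand{\Jwf}{\mathcal J}
\newcommand{\Rwf}{\mathcal R}
\newcommand{\Por}{\mathbb P}
\newcommand{\Qor}{\mathbb Q}
\newcommand{\Lor}{\mathbb L}
\newcommand{\Qnm}{\dot{\mathbb Q}}
\newcommand{\Tr}{\mathbf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title[Almost disjointness above splitting and bounding]{Almost disjointness can take any value above splitting and bounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We force $\add(\Nwf)<\cov(\Nwf)<\pfr=\sfr=\gfr<\add(\Mwf)=\cof(\Mwf)<\afr<\non(\Nwf)=\rfr=\cfr$. The first four values are arbitrary uncountable regular cardinals, while $\afr$ and $\cfr$ are subject only to restrictions provable in ZFC. In particular, $\afr$ may be singular of any cofinality. In the opposite direction, we prove in ZFC that $\bfr=\spr=\aleph_1$ implies $\afr=\aleph_1$, where $\spr$ is the splitting number for partitions. Hence $\non(\Mwf)=\aleph_1$ implies $\afr=\aleph_1$.
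\end{abstract}

\maketitle

\section{Introduction}

Among the splitting number $\sfr$, the bounding number $\bfr$ and the almost disjointness number $\afr$, the only inequality provable in ZFC is $\bfr\le\afr$ (see \cite{Bl10}). Shelah \cite{Sh04} invented iterations along templates to obtain $\aleph_1<\bfr=\dfr<\afr$, where $\afr$ may also be singular of uncountable cofinality. Brendle \cite{Br03} combined this method with Hechler's poset for adding a mad family and reached certain values of countable cofinality. These template iterations are not designed to raise $\sfr$.

Mej\'ia \cite{Me} admitted non-definable iterands and obtained $\aleph_1<\sfr<\bfr<\afr$ from a measurable cardinal. Fischer and Mej\'ia \cite{FM} removed the measurable. Their main theorem is the case of the theorem below in which $\mu<\lambda=\kappa$ and $\lambda$ is regular with $\lambda^{<\lambda}=\lambda$. They asked whether $\afr$ can be singular there, or even of countable cofinality \cite[Question 7.1]{FM}. A later revision of Shelah's paper \cite{Sh21} also allows uncountable parameters in templates, aiming at $\aleph_1<\sfr\le\bfr=\dfr<\afr$, and observes that his construction from a measurable gives $\sfr=\dfr<\afr$.

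We determine all possible values of $\afr$ and $\cfr$ in the constellation of \cite{FM}.

\begin{mainthm}
Assume GCH. Let $\theta_0\le\theta_1\le\theta<\mu$ be uncountable regular cardinals, and let $\lambda,\kappa$ be any cardinals with $\mu\le\lambda\le\kappa$ and $\cf(\kappa)\ge\theta$. Then a cofinality-preserving poset forces
\begin{gather*}
\add(\Nwf)=\theta_0,\qquad \cov(\Nwf)=\theta_1,\qquad \pfr=\sfr=\gfr=\theta,\\
\add(\Mwf)=\cof(\Mwf)=\mu,\qquad \afr=\lambda,\qquad \non(\Nwf)=\rfr=\cfr=\kappa .
\end{gather*}
If $\lambda$ is regular, the poset is ccc, and GCH can be replaced by $\theta^{<\theta}=\theta$ and $\kappa^{<\theta}=\kappa$.
\end{mainthm}

The conditions on $\lambda$ and $\kappa$ are necessary, since $\bfr\le\afr\le\cfr$ and $\gfr\le\cf(\cfr)$. The theorem answers the question above for $\afr$ and adds a sixth value to the constellation. For example, $\afr=\aleph_\omega$ is consistent with $\aleph_1<\pfr=\sfr<\bfr$.

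The general plan is Shelah's isomorphism-of-names argument, in the framework of \cite{Br02,Br05,Me}. We make three changes.
\begin{itemize}
\item The witness for $\afr\le\lambda$ is added by the iteration itself, each member being Laver generic for the ideal generated by the earlier ones. Lemma \ref{neg} shows that restrictions to \emph{arbitrary} subsets of the template remain complete subposets. The same lemma controls $\sfr$, $\gfr$ and $\rfr$.
\item Small posets are not chosen by bookkeeping. A single iterand takes the product of all that are available. The iteration then depends only on the template, and the recursion on the width in \cite{FM} is not needed.
\item We use a variant of Shelah's template built from small blocks. For singular $\lambda$, its local widths are chosen generically.
\end{itemize}

One would also like to drop the hypothesis $\theta<\mu$. For $\theta=\mu=\aleph_1<\lambda$ this is impossible, because Pelayo G\'omez \cite{PG} recently solved Roitman's problem by proving that $\dfr=\aleph_1$ implies $\afr=\aleph_1$. His theorem leaves open whether $\bfr=\sfr=\aleph_1<\afr$ is consistent with $\dfr$ large (\cite{BR}, \cite[Question 7.3]{FM}). We extend it as follows, where $\spr$ is Raghavan's variant of $\sfr$ for partitions into infinitely many pieces \cite{Ra}.

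\begin{theorem}\label{zfc}
If $\bfr=\spr=\aleph_1$, then $\afr=\aleph_1$. In particular, $\afr=\aleph_1$ follows from each of $\dfr=\aleph_1$, $\non(\Mwf)=\aleph_1$ and $\bfr=\non(\Nwf)=\aleph_1$.
\end{theorem}

We do not know whether $\spr$ can be replaced by $\sfr$ here, and we do not settle the case $\theta=\mu>\aleph_1$.

Section \ref{pre} contains preliminaries. Section \ref{iter} defines the iteration and Section \ref{temp} the template. Section \ref{pres} deals with the null ideal, and Section \ref{main} proves the Main Theorem. Theorem \ref{zfc} is proved in Section \ref{small}, independently of the forcing construction. Section \ref{quest} lists open questions.

\section{Preliminaries}\label{pre}

\subsection{Cardinal invariants}
Our notation follows \cite{BJ,Bl10}. We use $\pfr\le\sfr,\gfr$, as well as $\add(\Mwf)=\min\{\bfr,\cov(\Mwf)\}$ and $\cof(\Mwf)=\max\{\dfr,\non(\Mwf)\}$.

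\begin{lemma}[Blass {\cite[Thm.~2]{Bl89}}]\label{blass}
Let $\theta$ be regular and uncountable. Suppose the set of reals is the union of a strictly increasing sequence of length $\theta$, each term of which is the set of reals of an inner model. Then $\gfr\le\theta$.
\end{lemma}

A function $P:\omega\to\omega$ \emph{splits} $X\subseteq\omega$ if it takes every value infinitely often on $X$. The cardinal $\spr$ is the least size of a family of functions such that every infinite set is split by one of them. Then
\begin{equation}\label{sprbound}
\sfr\le\spr\le\min\{\dfr,\non(\Mwf),\non(\Nwf)\}.
\end{equation}
Indeed, the functions splitting a given infinite $X$ form a comeager set, which has measure one for any product of copies of a fully supported measure on $\omega$. For the bound $\dfr$, take an interval partition almost all of whose intervals meet $X$, and color its intervals so that each color is used infinitely often.

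\subsection{Forcing theory}
We write $\Por\lessdot\Qor$ if $\Por$ is a complete subposet of $\Qor$. We write $\Por\lessdot_M\Qor$ if $\Por\in M$ is a subposet of $\Qor$, incompatibility is preserved, and the maximal antichains of $\Por$ in $M$ remain maximal. A \emph{reduction} of $q\in\Qor$ is a $p\in\Por$ all of whose extensions in $\Por$ are compatible with $q$. A diagram $\la\Por_0,\Por_1,\Por_2,\Por_3\ra$ with $\Por_0\lessdot\Por_1,\Por_2\lessdot\Por_3$ is \emph{correct} if any $p_1\in\Por_1$ and $p_2\in\Por_2$ with a common reduction in $\Por_0$ are compatible in $\Por_3$.

Let $\Jwf$ be a proper ideal on $\omega$ containing the finite sets. Laver forcing $\Lor(\Jwf)$ consists of the trees $T$ of increasing sequences that have a stem, and satisfy $\{j:s\conc j\notin T\}\in\Jwf$ for every $s\in T$ extending the stem. It is ordered by inclusion. Two conditions are compatible iff the longer stem lies in both, so the poset is $\sigma$-centered. The generic sequence is dominating. Its range is almost disjoint from every member of $\Jwf$, and has infinite intersection with every ground model set outside $\Jwf$.

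We use the rank method of Baumgartner and Dordal \cite{BD}. Given a maximal antichain, a sequence $s$ has rank $0$ if it belongs to some member of the antichain and extends its stem. It has rank at most $\alpha$ if the set of $j$ such that $s\conc j$ has rank ${<}\alpha$ is not in $\Jwf$. Every increasing sequence has a rank. Otherwise the unranked sequences above it would yield a condition incompatible with the whole antichain. The following is standard (compare \cite{Sh04,Br07}).

\begin{lemma}\label{laver}
Let $M\subseteq N$ be transitive models, and let $\Jwf\in M$ and $\Jwf'\in N$ be such ideals with $\Jwf'\cap M=\Jwf$. Then $\Lor(\Jwf)^M\lessdot_M\Lor(\Jwf')^N$.
\end{lemma}
\begin{proof}
Compatibility is absolute. Compute ranks in $M$ for a given maximal antichain. In any $T\in\Lor(\Jwf')^N$, each node of positive rank extending the stem has a successor of smaller rank. So $T$ has such a node of rank $0$.
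\end{proof}

Until the end of Section \ref{main}, fix $\theta_0,\theta_1,\theta,\mu,\lambda,\kappa$ as in the Main Theorem. Thus $\theta^{<\theta}=\theta$ and $\kappa^{<\theta}=\kappa$. A set is \emph{small} if it has size ${<}\theta$.

A \emph{basic poset} is a poset on an ordinal ${<}\theta$, given with a partition into linked pieces indexed by $\omega$, such that at least one of the following holds:
\begin{enumerate}[(a)]
\item it has size ${<}\theta_0$;
\item it has size ${<}\theta_1$ and is given with an isomorphism onto the nonzero part of a subalgebra of the random algebra;
\item the pieces are centered.
\end{enumerate}
Fix a coding of these data by bounded subsets of $\theta$, absolute between models with the same cardinals. Let $R(y)$ be the poset coded by $y$, or the trivial poset if $y$ is not a code.

\section{Template iterations}\label{iter}

For a linear order $L$ and $x\in L$, let $L_x=\{y\in L:y<x\}$. A \emph{template} on $L$ is a $\subseteq$-increasing sequence of families $\Iwf_x\subseteq\mathcal P(L_x)$ with the following properties. Each $\Iwf_x$ contains $\emptyset$, covers $L_x$, and is closed under finite unions and intersections, and $\bigcup_x\Iwf_x$ is well-founded under inclusion. A set is \emph{visible from $x$} if it is contained in a member of $\Iwf_x$.

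There is an ordinal-valued function $\Dp$ on $\mathcal P(L)$ such that $\Dp(B)<\Dp(A)$ whenever $B\subseteq A$ is visible from a point of $A$ \cite[Lemma 3.2]{FM}. Posets $\Por_A$ for $A\subseteq L$ are defined by recursion on $\Dp(A)$, from $\Por_B$-names $\Qnm^B_x$ for posets, where $B$ is visible from $x$. A nonempty condition of $\Por_A$ is a finite function $p$ with $\dom p\subseteq A$ such that, for $x=\max\dom p$ and some $B\subseteq A$ visible from $x$, we have $p\rest L_x\in\Por_B$ and $p(x)$ is a nice $\Por_B$-name for a member of $\Qnm^B_x$. The order is coordinatewise, as in a finite support iteration.

\begin{theorem}[{\cite[Thm.~2.2]{Br05}, \cite[Thm.~4.1]{Me}, \cite[Thm.~3.3]{FM}}]\label{temit}
Suppose that the following hold whenever $x\in A$ and $B,E\subseteq A$ are visible from $x$.
\begin{enumerate}[\rm(i)]
\item If $E\subseteq B$, then $\Por_B$ forces $\Qnm^E_x\lessdot_{V^{\Por_E}}\Qnm^B_x$.
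\item A $\Por_{B\cap E}$-name forced to be in $\Qnm^B_x$ and in $\Qnm^E_x$ is forced to be in $\Qnm^{B\cap E}_x$.
\item If $B_1,B_2\subseteq B_3=B$ and $B_0=B_1\cap B_2$, then the diagram $\la\Por_{B_i}*\Qnm^{B_i}_x:i\le3\ra$ is correct.
\end{enumerate}
Then for all $D,D'\subseteq A$ we have $\Por_D\lessdot\Por_A$ and $\Por_D\cap\Por_{D'}=\Por_{D\cap D'}$, and $\la\Por_{D\cap D'},\Por_D,\Por_{D'},\Por_A\ra$ is correct. Moreover, $\Por_{B\cup\{x\}}=\Por_B*\Qnm^B_x$ if $x\in A$ and $B\subseteq A$ is visible from $x$.
\end{theorem}

Our templates are of the following kind.

\begin{definition}
\emph{Arrangements} are linear orders with distinguished convex subsets, called \emph{cells}. They are generated by three rules.
\begin{enumerate}[(a)]
\item A singleton is an arrangement, with itself as the only cell.
\item The \emph{finitary sum} of a nonempty linearly ordered family of arrangements is their ordered sum. Its cells are the cells of the summands and the whole sum.
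\item The \emph{full sum} of a nonempty well-ordered family of arrangements is their ordered sum. Its cells are the cells of the summands and the unions of nonempty initial segments of the family.
\end{enumerate}
\end{definition}

Induction on the construction of an arrangement $L$ shows the following. Any two cells are nested or disjoint, the cells are well-founded under inclusion, and there are at most $|L|+\aleph_0$ of them. Every nonempty $A\subseteq L$, with the nonempty traces of the cells, is an arrangement.

Let $\Iwf_x$ be the family of finite unions of cells contained in $L_x$. Such a union has finitely many maximal cells. Passing to a smaller union replaces some of them by finitely many smaller cells. So these unions are well-founded by K\"onig's lemma, and we have a template. Since cells are convex, a subset of $A$ is visible from $x\in A$ in the arrangement $A$ iff it is visible from $x$ in $L$.

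Let $L$ be an arrangement whose points carry labels $\mathsf C$, $\mathsf M$ or $\mathsf S$. For $B$ visible from $x$, define $\Qnm^B_x$ according to the label of $x$.
\begin{itemize}
\item[$\mathsf C$:] $\Qnm^B_x$ is Cohen forcing $2^{<\omega}$. It adds $c_x\subseteq\omega$.
\item[$\mathsf M$:] $\Qnm^B_x$ is $\Lor(\Jwf_B)$. The range of the generic sequence is denoted by $a_x$. Here $\Jwf_B$ is the ideal of $V^{\Por_B}$ generated by the finite sets and the $a_y$ for $y\in B$ labelled $\mathsf M$.
\item[$\mathsf S$:] $\Qnm^B_x$ is the finite support product of the posets $R(\dot y)$ for $\dot y\in\Rwf_B$. Here $\Rwf_B$ is the set of all sequences $\dot y=\la H_\xi:\xi<\gamma\ra$ of countable subsets of $\Por_B$ with $\gamma<\theta$. We read $\dot y$ as a name for $\{\xi:H_\xi\cap G\ne\emptyset\}$.
\end{itemize}
The last product is indexed by names, not by their values.

A set $b\subseteq\omega$ is \emph{negligible over} a model $M$ if, for all $l<\omega$ and every sequence $\la u_n:n<\omega\ra\in M$ with $u_n\in(\omega\setminus n)^l$, some $u_n$ has no entry in $b$. By shifting the sequence, there are then infinitely many such $n$. For $X\subseteq L$, an \emph{$X$-set} is a union of finitely many sets $a_y$ with $y\in X$ and at most one set $c_z$ or $\omega\setminus c_z$ with $z\in X$.

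\begin{lemma}\label{neg}
For every $A\subseteq L$ the hypotheses of Theorem \ref{temit} hold. Moreover, for $D\subseteq A$, $\Por_A$ forces that every $(A\setminus D)$-set is negligible over $V^{\Por_D}$.
\end{lemma}

The second assertion implies that $\Jwf_A$ is proper and that
\begin{equation}\label{trace}
\Jwf_A\cap V^{\Por_D}=\Jwf_D .
\end{equation}
Indeed, let $Y\in\Jwf_A\cap V^{\Por_D}$. After removing finitely many $a_y$ with $y\in D$, we get a set of $V^{\Por_D}$ that is almost contained in a negligible set. Such a set is finite.

\begin{proof}
We use induction on $\Dp(A)$. So the lemma, \eqref{trace} and the conclusions of Theorem \ref{temit} hold for every $B\subseteq A$ visible from a point of $A$.

\emph{The hypotheses.} For label $\mathsf M$, (i) and (ii) follow from \eqref{trace} and Lemma \ref{laver}. For label $\mathsf S$ they hold because $\Rwf_B\cap\Rwf_E=\Rwf_{B\cap E}$ and subproducts are complete subposets. For label $\mathsf C$ they are trivial.

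For (iii), write $\Por_i=\Por_{B_i}$, and let $(p_0,\dot q_0)$ be a common reduction of $(p_1,\dot q_1)$ and $(p_2,\dot q_2)$. Extend $(p_1,\dot q_1)$ below $(p_0,\dot q_0)$ so that $p_1$ decides $\dot q_1$ or, for label $\mathsf M$, its stem. Let $r\le p_0$ be a reduction of $p_1$ to $\Por_0$. Below $r$ define a $\Por_0$-name $\dot q^*$ as follows.

For label $\mathsf C$ it is the decided value $q_1$, and for label $\mathsf S$ it is $q_1\rest\Rwf_{B_0}$. For label $\mathsf M$ it is the tree of all $s$ such that some $p\le p_1$ in the quotient $\Por_1/\Por_0$ forces $s\in\dot q_1$. This tree is in $\Lor(\Jwf_{B_0})$. For if $p$ witnesses $s\in\dot q^*$ and $s$ extends the stem, then $p$ forces $\{j:s\conc j\notin\dot q^*\}\in\Jwf_{B_1}$, and \eqref{trace} applies.

In all cases $(r,\dot q^*)\le(p_0,\dot q_0)$. So there is $(p_2',\dot q_2')$ below both $(r,\dot q^*)$ and $(p_2,\dot q_2)$, where $p_2'$ decides $\dot q_2'$ or its stem $s$. Let $r'\le r$ be a reduction of $p_2'$, and choose $p_1'\le p_1,r'$. For label $\mathsf M$, the condition $r'$ forces $s\in\dot q^*$, so we can arrange that $p_1'$ forces $s\in\dot q_1$. The conditions $p_1'$ and $p_2'$ have a common reduction, hence a common extension in $\Por_3$. This extension forces $\dot q_1$ and $\dot q_2'$ to be compatible. For label $\mathsf S$ we use here that $\Rwf_{B_1}\cap\Rwf_{B_2}=\Rwf_{B_0}$.

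\emph{Negligibility for $B\cup\{x\}$}, where $x\in A$ and $B\subseteq A$ is visible from $x$. Put $M=V^{\Por_{B\cap D}}$ and $N=V^{\Por_B}$, and let $b$ be a $((B\cup\{x\})\setminus D)$-set.

Suppose first that $x\notin D$. Given $\la u_n\ra\in M$, infinitely many $u_n$ avoid the part of $b$ that comes from $B$. By density, one of these also avoids the part added at $x$, if there is one.

Now suppose $x\in D$. Then $b\in N$, and we are given a $\Qor_x^{B\cap D}$-name $\la\dot u_n\ra$ in $M$ and a condition of $\Qor^B_x$. For labels $\mathsf C$ and $\mathsf S$, restrict the condition to $\Qor_x^{B\cap D}$ and choose in $M$ extensions $r_n$ of the restriction deciding $\dot u_n$. One of the decided values avoids $b$, and every $r_n$ is compatible with the given condition.

For label $\mathsf M$, let the condition be $T$, with stem $s_0$. Work in $M$. For each $n$ take a maximal antichain deciding $\dot u_n$, and define $v^n_s\in(\omega+1)^l$ by recursion on the rank of $s$. If the rank is $0$, let $v^n_s$ be the value decided by the corresponding member of the antichain. Otherwise choose an ultrafilter disjoint from $\Jwf_{B\cap D}$ that contains the set of $j$ with $s\conc j$ of smaller rank, and let $v^n_s$ be the limit of $v^n_{s\conc j}$ along it.

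In $N$, call $s$ \emph{clean} for $n$ if no finite entry of $v^n_s$ lies in $b$. All entries of $v^n_{s_0}$ are at least $n$, so by negligibility we can fix $n$ for which $s_0$ is clean. Let $s\in T$ be a clean extension of $s_0$ of positive rank. The set $\{j:s\conc j\notin T\}$ is almost contained in $e\cup b'$, where $e\in\Jwf_{B\cap D}$ and $b'$ is a finite union of sets $a_y$ with $y\in B\setminus D$. In $M$ choose $j_m\in\omega\setminus(e\cup m)$ for $m<\omega$ such that
\begin{itemize}
\item $s\conc j_m$ has smaller rank than $s$, and
\item $v^n_{s\conc j_m}$ agrees with the finite entries of $v^n_s$, and its other entries are at least $m$.
\end{itemize}
The $(B\setminus D)$-set $b\cup b'$ is negligible over $M$. So for infinitely many $m$ it contains neither $j_m$ nor any of the new finite entries. For a large such $m$, the node $s\conc j_m$ is in $T$ and is clean. After finitely many steps we reach a clean node of rank $0$. Hence an extension of $T$ forces that $\dot u_n$ avoids $b$.

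\emph{Negligibility for $A$.} Fix $p\in\Por_A$, the finitely many points and choices defining an $(A\setminus D)$-set $b$, and a $\Por_D$-name $\la\dot u_n\ra$. There is a set $A'=B\cup\{x\}$ as above that contains these points and satisfies $p\in\Por_{A'}$. Let $G$ be $\Por_{A'}$-generic with $p\in G$, and put $G'=G\cap\Por_{A'\cap D}$. In $V[G']$ choose $r_n\in\Por_D/G'$ deciding $\dot u_n$. By the previous step, for some $n$ the decided value avoids $b$. Let $q\in G$ extend $p$ and force this of that value. Both $q$ and $r_n$ have reductions in $G'$, so they are compatible by correctness. A common extension forces that $\dot u_n$ avoids $b$.
\end{proof}

\begin{lemma}\label{ccc}
Every $\Por_A$ is Knaster. Each condition of $\Por_A$, each member of $\Rwf_A$ and each nice $\Por_A$-name for a real comes from $\Por_E$ for some small $E\subseteq A$. If $A$ is small, then $|\Por_A|\le\theta$.
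\end{lemma}
\begin{proof}
Call $p$ \emph{determined} if, for each $x\in\dom p$, $p\rest L_x$ decides the following: the value of $p(x)$ for label $\mathsf C$; its stem for label $\mathsf M$; and its domain, together with the index of the linked piece of each of its values, for label $\mathsf S$. Determined conditions are dense, by induction on $\Dp$. The decided information is a finite partial function, defined on points $x$ and pairs $(x,\dot y)$, with values in a countable set. Two determined conditions whose functions agree on their common domain are compatible. This follows by induction on the size of the union of the domains of the conditions. The $\Delta$-system lemma now gives the Knaster property.

The second assertion follows by induction on $\Dp(A)$. By the ccc, a name $p(x)$ involves countably many conditions of some $\Por_B$ and countably many members of $\Rwf_B$. These come from a small $E\subseteq B$. Then $p(x)$ is a name for a member of $\Qnm^E_x$, by \eqref{trace} in the case of label $\mathsf M$. The last assertion follows by the same induction, using $\theta^{<\theta}=\theta$.
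\end{proof}

An \emph{isomorphism} $\phi:A\to A'$ between subsets of $L$ is a bijection that preserves the order and the labels, and such that $X\subseteq A$ is visible from $x$ iff $\phi[X]$ is visible from $\phi(x)$. The definition of $\Por_A$ refers to nothing else. So, by recursion on $\Dp$, $\phi$ induces an isomorphism $\Por_A\to\Por_{A'}$. The induced maps respect restriction and composition, and identity maps induce identity maps.

\section{The template}\label{temp}

A function $w$ from $\kappa^+$ to the regular cardinals in $(\theta,\lambda]$ is \emph{adequate} if for every cardinal $\nu\in[\theta^+,\lambda)$ there is a regular $\rho\in[\theta^+,\nu]$ such that
\begin{itemize}
\item $|\alpha|^{<\theta}<\rho$ for all $\alpha<\rho$, and
\item for any small family of strictly increasing functions $f_k:\rho\to\kappa^+$ there is $\xi<\rho$ of cofinality $\theta$ with $w(\sup f_k[\xi])>\nu$ for all $k$.
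\end{itemize}
If $\lambda$ is regular, the constant function $\lambda$ is adequate, with $\rho=\theta^+$.

\begin{lemma}\label{adequate}
Assume GCH and let $\lambda$ be singular. Some cofinality-preserving poset that adds no small sequences of ordinals adds an adequate function.
\end{lemma}
\begin{proof}
Let $\sigma=\max\{\cf(\lambda),\theta\}$, and let $\Lambda\subseteq(\sigma^+,\lambda)$ be a set of $\cf(\lambda)$ regular cardinals cofinal in $\lambda$. Add $w:\kappa^+\to\Lambda$ by partial functions of size ${<}\sigma$. This poset is ${<}\sigma$-closed and $\sigma^+$-cc. For $\nu\le\sigma$, the choice $\rho=\theta^+$ works.

For $\nu>\sigma$ let $\rho=\sigma^+$. Given the $f_k$, the sequence of their suprema lies in the ground model. So does a sequence of increasing continuous functions $h_k$ on $\rho$ with the same suprema. There is a club of $\xi$ with $\sup f_k[\xi]=h_k(\xi)$ for all $k$, and it contains a ground model club $C$. For any ground model $\la h_k\ra$ and $C$, and any $\lambda'\in\Lambda$, it is dense to set $w(h_k(\xi))=\lambda'$ for all $k$, at some $\xi\in C$ of cofinality $\theta$. Take $\lambda'>\nu$.
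\end{proof}

From now on the ground model $V$ contains an adequate $w$. We still have $\theta^{<\theta}=\theta$ and $\kappa^{<\theta}=\kappa$.

Define a tree $\Tr$ of nonempty finite sequences of ordinals as follows. The nodes of length one are the $\la\delta\ra$ with $\delta<\mu$. The first entry of a node is its \emph{level}. If $t$ has last entry $\gamma$, its children are the $t\conc\eta$ with $\eta<\chi\cdot w(\gamma)$ (ordinal product), where $\chi=\kappa$ at level $0$ and $\chi=\lambda$ at the other levels.

To compare two nodes, pad both with entries $-1$ and consider the first position, counted from $0$, at which they differ. At an even position the smaller entry gives the smaller node, and at an odd position it gives the larger node. This is a linear order in which the set $[t]$ of nodes extending $t$ is convex.

There are $\theta$ small arrangements with labels $\mathsf M$ and $\mathsf S$, up to bijections preserving order, cells and labels. List them as $K(i)$ for $i<\theta$. The \emph{type} of a node $t$ is the remainder $i$ of its last entry modulo $\theta$. The \emph{block} $K_t$ is a copy of $K(i)$, with all labels changed to $\mathsf C$ if $t$ has level $0$. Every type occurs cofinally among the children of every node.

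Let $L^\delta$ be the finitary sum of the blocks of level $\delta$, and let $L$ be the full sum of the $L^\delta$ for $\delta<\mu$. Write $L^{<\delta}=\bigcup_{\delta'<\delta}L^{\delta'}$ and $L(u)=\bigcup_{t\in u}K_t$. Then $|L^0|=\kappa$, and every other level has $\lambda$ points of each of the labels $\mathsf M$ and $\mathsf S$. For $x\in K_t$ and $X\subseteq L_x$:
\begin{equation}\label{vis}
\parbox{0.85\textwidth}{$X$ is visible from $x$ iff it meets only finitely many blocks of the level of $t$, and $X\cap K_t$ is visible from $x$ in $K_t$.}
\end{equation}

\section{Preservation properties}\label{pres}

We recall two relations $\sqsubset^j=\bigcup_m\sqsubset^j_m$, where each $\sqsubset^j_m$ is closed and $\{f:f\sqsubset^j g\}$ is meager for every $g$.

For $f\in\omega^\omega$ and a slalom $g$ with $|g(n)|\le n^k$ for some fixed $k$ and all $n$, let $f\sqsubset^0_m g$ mean that $f(n)\in g(n)$ for all $n\ge m$. For $f,g\in2^\omega$, let $f\sqsubset^1_m g$ mean that $f\rest I_n\ne g\rest I_n$ for all $n\ge m$, where the $I_n$ are consecutive intervals of length $2^{n+1}$. A $\sqsubset^0$-unbounded family has size at least $\add(\Nwf)$, and a $\sqsubset^1$-unbounded family has size at least $\cov(\Nwf)$. Every non-null set is $\sqsubset^1$-dominating.

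A poset is \emph{$\theta_j$-good} (for $\sqsubset^j$) if for every name $\dot g$ there is a ground model set $Y$ of size ${<}\theta_j$ with the following property: every ground model $f$ that is $\sqsubset^j$-below no member of $Y$ is forced not to be $\sqsubset^j$-below $\dot g$. We use these known facts (\cite{JS,Br91,Ka}; see \cite[Section 5]{FM}).
\begin{itemize}
\item Posets of size ${<}\theta_j$ and $\sigma$-centered posets are $\theta_j$-good for $\sqsubset^j$.
\item Subalgebras of the random algebra are $\theta_0$-good for $\sqsubset^0$.
\item Finite support iterations of $\theta_j$-good ccc posets are $\theta_j$-good.
\end{itemize}
A basic poset remains basic in generic extensions, and a finite support product is a finite support iteration. Hence every $\Qnm^B_x$ is forced to be $\theta_j$-good for both $j$. Below we also read each $c_z$ as a Cohen real in $\omega^\omega$ or $2^\omega$.

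\begin{lemma}\label{good}
For $j=0,1$, $\Por_L$ forces that every $g$ satisfies $c_z\sqsubset^j g$ for fewer than $\theta_j$ points $z\in L^0$.
\end{lemma}
\begin{proof}
Call $B\supseteq L^0$ \emph{safe} if $\Por_B$ forces this statement. The set $L^0$ is safe, because $\Por_{L^0}$ is equivalent to the finite support product of Cohen forcings. If $B$ is safe and visible from $x$, then $B\cup\{x\}$ is safe, by goodness of $\Qnm^B_x$.

Next let $B=\bigcup_nB_n$ be an increasing union of safe sets with $\Por_B=\bigcup_n\Por_{B_n}$. We show that $B$ is safe. Let $\dot g$ be a $\Por_B$-name. For $j=0$ we may assume that its exponent $k$ is fixed. In $V^{\Por_{B_n}}$ interpret $\dot g$ as $g_n$ by a decreasing sequence of conditions in the quotient. If $c_z\sqsubset^j_m g$, then a condition of the generic filter lying in some $\Por_{B_n}$ forces this. Since the relation is closed, $c_z\sqsubset^j_m g_n$. So there are fewer than $\theta_j$ such $z$.

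We now prove, by induction on the arrangements $K$ occurring in the construction of the levels $L^\delta$ with $\delta>0$, that $B\cup K$ is safe whenever $B$ is a safe finite union of cells lying below $K$. Singletons were treated above.

Let $K$ be a finitary sum. Adding finitely many summands to $B$ preserves safety, by the induction hypothesis. A set visible from a point of $K$ meets only finitely many summands. So, for any union $K'$ of summands, $\Por_{B\cup K'}$ is the union of the posets obtained from finitely many of them. Each name for a real needs only countably many summands, and the second paragraph applies.

If $K$ is a full sum, use induction along its initial segments. At a limit the poset is the union of the earlier ones. The second paragraph applies at countable cofinality, and no new reals appear at uncountable cofinality. The same induction along the levels, starting with $L^0$, shows that $L$ is safe.
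\end{proof}

\section{Proof of the Main Theorem}\label{main}

\begin{mainlemma}
Let $\theta^+\le\nu<\lambda$, and let $\dot r_\epsilon$ for $\epsilon<\nu$ be nice $\Por_L$-names for reals. There is a name $\dot r$ with the following property. For each $\epsilon<\nu$ there are $\alpha\ne\epsilon$ and an isomorphism between small subsets of $L$ whose induced map sends $\dot r$ to $\dot r_\alpha$ and fixes $\dot r_\epsilon$.
\end{mainlemma}

\begin{proof}
\emph{Step 1: thinning out.} Choose small sets $u_\epsilon\subseteq\Tr$, containing $\la0\ra$ and closed under nonempty initial segments, such that $\dot r_\epsilon$ is a $\Por_{L(u_\epsilon)}$-name. Let $\rho$ be given by adequacy for $\nu$.

Consider bijections between the $u_\epsilon$ that preserve the order, the tree structure and the types. They preserve level $0$, so by \eqref{vis} they induce isomorphisms between the sets $L(u_\epsilon)$. There are at most $\theta$ equivalence classes, and each $\Por_{L(u_\epsilon)}$ has at most $\theta$ nice names for reals. After renumbering, we therefore have such bijections $s\mapsto s^\alpha$ from one set $u$ onto $u_\alpha$, for $\alpha<\rho$, under which the names $\dot r_\alpha$ correspond.

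Let $f_s(\alpha)$ be the last entry of $s^\alpha$. We may assume that each $f_s$ is constant or strictly increasing. To see this, for $\alpha<\rho$ of cofinality $\theta$ and each $s$, record the first $\beta<\alpha$ for which $f_s(\beta)$ is least among the values ${\ge}f_s(\alpha)$, or that there is no such $\beta$. Record also whether $f_s(\beta)=f_s(\alpha)$. By pressing down and the arithmetic of $\rho$, the whole record is constant on a stationary set. If equality is recorded for $s$, then $f_s$ is constant on this set. Otherwise it is strictly increasing there, since $\alpha<\alpha'$ and $f_s(\alpha')\le f_s(\alpha)$ would make $\alpha$ a better choice for $\alpha'$ than the recorded one. Renumber once more.

\emph{Step 2: the new blocks.} Call $s\in u$ \emph{fixed} if $s^\alpha$ does not depend on $\alpha$. For every other $s$, the node $s^\alpha$ begins with $\pi_s\conc e_s(\alpha)$, where $\pi_s$ is constant, possibly empty, and $e_s$ is strictly increasing. Apply adequacy to the functions $e_s$ to obtain $\xi$. Put
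\[
\gamma_s=\sup e_s[\xi],\qquad \ell_s=\pi_s\conc\gamma_s\in\Tr .
\]
Thus $w(\gamma_s)>\nu$. ``For large $\alpha$'' will mean for all $\alpha$ in a final segment of $\xi$. Since $\cf(\xi)=\theta$, fewer than $\theta$ such statements can be combined.

Let $u^*$ be the union of all $u_\epsilon$ together with the nodes $\ell_s$. It has size at most $\nu$. For each $\ell$ among the $\ell_s$, call $G_\ell=\{s:\ell_s=\ell\}$ a \emph{group}. Choose a child $n_\ell=\ell\conc\eta$ with $\eta$ greater than the last entry of every child of $\ell$ in $u^*$. The sets $[n_\ell]$ are pairwise disjoint and miss $u^*$. We copy each group into $[n_\ell]$.
\begin{itemize}
\item If $\ell$ has length one, call $G_\ell$ an \emph{outer} group. The labelled arrangement $L(\{s^\alpha:s\in G_\ell\})$ is small, misses $L^0$, and is the same for all $\alpha$ up to the given bijections. Choose $\eta$ so that the \emph{single} block $K_{n_\ell}$ is a copy of it.
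\item Otherwise, copy the group block by block. Replace the initial segment $\pi_s$ of each $s^\alpha$ by $n_\ell$, which is longer by two. Replace the remaining entries by ordinals below $\theta\cdot\theta$, preserving the tree structure, the order among siblings and the types. This preserves the order and the level.
\end{itemize}
Let $A$ consist of these copies and the blocks of the fixed nodes, and let $\phi_\alpha:A\to L(u_\alpha)$ be the natural bijections.

\emph{Step 3: the order.} We claim that for $t\in u^*$, $s\in G_\ell$ and large $\alpha$, the node $s^\alpha$ lies on the same side of $t$ as $[n_\ell]$. Write $\ell=\pi\conc\gamma$. The claim is clear if $t$ does not properly extend $\pi$. If $t$ extends $\pi\conc\gamma'$ with $\gamma'\ne\gamma$, then $e_s(\alpha)$ and $\gamma$ lie on the same side of $\gamma'$ for large $\alpha$. Finally, let $t$ extend $\ell$. Then $s^\alpha$ first differs from $t$ at position $|\pi|$, where it has the smaller entry. The nodes of $[n_\ell]$ first differ from $t$ at position $|\pi|+1$, where they have the larger entry. These positions have opposite parity, which proves the claim.

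Now let $s,s'$ belong to different groups. For large $\alpha$, one fixed node of $u^*$ lies between $s^\alpha$ and $s'^\alpha$. If $\pi_s=\pi_{s'}$ and $\gamma_s<\gamma_{s'}$, the node $\ell_s$ does so. If $\pi_s\neq\pi_{s'}$, we may assume that $\pi_{s'}$ is not an initial segment of $\pi_s$. Then, for large $\alpha$, $s^\alpha$ lies outside the convex set $[\pi_{s'}]$, while $s'^\alpha$ lies inside it, between $\pi_{s'}$ and $\ell_{s'}$. So one of these two nodes works. By the claim, the copies of $s$ and $s'$ are ordered like $s^\alpha$ and $s'^\alpha$.

Let $E=L(v)$, where $v\subseteq u^*$ is small and contains the values of the fixed nodes. We have shown that, for large $\alpha$,
\[
\phi=\phi_\alpha\cup\mathrm{id}_E:A\cup E\to L(u_\alpha)\cup E
\]
is a bijection preserving order and labels.

\emph{Step 4: visibility.} For large $\alpha$, the levels occupied by an outer group in $L(u_\alpha)$ contain no other points of $L(u_\alpha)\cup E$.

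Let $x$ belong to the block $K_{n_\ell}$ copying an outer group, where $\ell=\la\gamma\ra$. The other points of $A\cup E$ of level $\gamma$ keep their level under $\phi$, whereas $\phi(x)$ has a lower level. As $\phi$ preserves the order, they lie above $x$. So a set $X\subseteq A\cup E$ below $x$ is visible from $x$ iff $X\cap K_{n_\ell}$ is. Likewise, $\phi[X]$ is visible from $\phi(x)$ iff $\phi[X\cap K_{n_\ell}]$ is. These conditions agree by the choice of $K_{n_\ell}$.

Every other $x\in A\cup E$ has the same level as $\phi(x)$. The blocks of this level on the two sides correspond under $\phi$, except for at most one block copying an outer group. One additional block does not affect \eqref{vis}. Hence $\phi$ is an isomorphism.

In particular, $\phi_\alpha$ is an isomorphism for large $\alpha$. Let $\dot r$ be the $\Por_A$-name corresponding to $\dot r_\alpha$. By Step 1 it does not depend on $\alpha$. Given $\epsilon$, take $v\supseteq u_\epsilon$ and a large $\alpha\ne\epsilon$.
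\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\lambda$ is singular, first apply Lemma \ref{adequate}. Then force with the ccc poset $\Por_L$. By Lemma \ref{ccc} it has size $\kappa$, and it adds $\kappa$ Cohen reals, so $\cfr=\kappa$. The same lemma shows that any fewer than $\mu$ reals lie in some $V^{\Por_{L^{<\delta}}}$ with $0<\delta<\mu$. The set $L^{<\delta}$ is visible from every point of level $\delta$.

\emph{Lower bounds and the meager ideal.} A point of level $\delta$ labelled $\mathsf S$ adds generics over $V^{\Por_{L^{<\delta}}}$ for all basic posets of that model. Up to isomorphism, these include Mathias--Prikry forcing for every small filter base, the subalgebras of the random algebra of size ${<}\theta_1$, and the restrictions of localization forcing to elementary submodels of size ${<}\theta_0$. Hence $\pfr\ge\theta$, $\cov(\Nwf)\ge\theta_1$ and $\add(\Nwf)\ge\theta_0$. They also include Cohen forcing, and a point labelled $\mathsf M$ adds a dominating real. So $\bfr=\dfr=\non(\Mwf)=\cov(\Mwf)=\mu$, which gives $\add(\Mwf)=\cof(\Mwf)=\mu$.

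\emph{The null ideal.} By Lemma \ref{good}, any $\theta_j$ of the reals $c_z$ form a $\sqsubset^j$-unbounded family, and fewer than $\kappa$ reals cannot $\sqsubset^1$-dominate all the $c_z$. Thus $\add(\Nwf)=\theta_0$, $\cov(\Nwf)=\theta_1$ and $\non(\Nwf)=\kappa$.

\emph{Splitting.} By Lemma \ref{neg}, if $z\in L^0\setminus D$, then $c_z$ splits every infinite set of $V^{\Por_D}$. Any fewer than $\kappa$ reals lie in such a model, so $\rfr=\kappa$. Take distinct $z_\alpha\in L^0$ for $\alpha<\theta$, and let $D_\alpha=L\setminus\{z_\beta:\alpha\le\beta<\theta\}$. Every real lies in some $V^{\Por_{D_\alpha}}$. The set $c_{z_\alpha}$ splits all infinite sets of that model, so it is not in it. Therefore $\sfr\le\theta$, and $\gfr\le\theta$ by Lemma \ref{blass}. It follows that $\pfr=\sfr=\gfr=\theta$.

\emph{Almost disjointness.} The $\lambda$ sets $a_x$ are pairwise almost disjoint, since $\{y\}$ is visible from $x$ whenever $y<x$. Let $Y\in V^{\Por_{L^{<\delta}}}$ be infinite. If $Y\in\Jwf_{L^{<\delta}}$, it has infinite intersection with some $a_y$. Otherwise it has infinite intersection with every $a_x$ of level $\delta$. So the family is maximal, and $\mu=\bfr\le\afr\le\lambda$.

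Finally, let $\mu\le\nu<\lambda$, and let $\dot r_\epsilon$ for $\epsilon<\nu$ name the members of an almost disjoint family. By mixing with $\nu$ of the sets $a_x$, we may assume that this is forced by the trivial condition. Take $\dot r$ from the Main Lemma. For $\alpha\ne\epsilon$ it is forced that $\dot r_\alpha$ is infinite and almost disjoint from $\dot r_\epsilon$. This statement is absolute, so it passes to complete subposets and through isomorphisms. Hence $\dot r$ is forced to be infinite and almost disjoint from every $\dot r_\epsilon$. Thus $\afr=\lambda$.
\end{proof}

\section{The case of a small bounding number}\label{small}

We prove Theorem \ref{zfc}. Its second sentence follows from the first, by \eqref{sprbound} and $\bfr\le\dfr,\non(\Mwf)$. As in \cite{PG}, a new member of the family avoids some members by bounding their intersections with a candidate set, and avoids the others because space was reserved in advance. Without a dominating family, we make the reservations with a tower of density zero sets, and catch each candidate at a closure point.

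Assume $\bfr=\spr=\aleph_1$. Fix a witness $\{P_\gamma:\gamma<\omega_1\}$ for $\spr$. Fix also a $\le^*$-increasing unbounded sequence $\la d_\xi:\xi<\omega_1\ra$ of strictly increasing functions with $d_\xi(k)>k$. For every $h\in\omega^\omega$ and all large $\xi$, we have $d_\xi(k)>h(k)$ for infinitely many $k$.

Let $\Delta=\{(j,t):j<\omega,\ t<2^j\}$. Its $j$-th \emph{row} consists of the pairs with first coordinate $j$. A \emph{selector} is a subset of $\Delta$ with exactly one point in each row. The next lemma is a form of Raghavan's bound $\cov^*(\mathcal Z_0)\le\max\{\bfr,\spr\}$ from \cite{Ra}.

\begin{lemma}\label{tower}
There are sets $T_\xi\subseteq\Delta$ and selectors $f_\xi$, for $\xi<\omega_1$, such that
\begin{enumerate}[\rm(a)]
\item $f_\xi\cap T_\xi$ is finite, and $T_\zeta\cup f_\zeta\subseteq^*T_\xi$ for $\zeta<\xi$;
\item every infinite subset of $\Delta$ has infinite intersection with some $T_\xi$.
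\end{enumerate}
\end{lemma}
\begin{proof}
Call a subset of $\Delta$ \emph{thin} if its density in the $j$-th row tends to $0$. Selectors are thin, every thin set is almost disjoint from some selector, and countably many thin sets are almost contained in one thin set. So a recursion gives the lemma, once we have $\aleph_1$ thin sets such that every infinite $Y\subseteq\Delta$ has infinite intersection with one of them.

Using a bijection between $\omega$ and $\Delta$, write $P_\gamma(j)=(n_\gamma(j),r_\gamma(j))\in\Delta$. The set
\[
S_{\gamma,\xi}=\{(j,t)\in\Delta: n_\gamma(j)\le j<d_\xi(n_\gamma(j)),\ \ t\equiv r_\gamma(j)\bmod 2^{n_\gamma(j)}\}
\]
is thin, because $n_\gamma(j)$ tends to infinity along its nonempty rows.

Given $Y$, choose an infinite $N\subseteq\omega$ and points $(j,y_j)\in Y$ for $j\in N$ such that, for each $n$, the residue of $y_j$ modulo $2^n$ is eventually a constant $r_n$. Let $P_\gamma$ split $N$. For each $n$ choose $j=h(n)\in N\setminus n$ with $P_\gamma(j)=(n,r_n)$ and $y_j\equiv r_n\bmod 2^n$. If $d_\xi(n)>h(n)$ for infinitely many $n$, then $Y\cap S_{\gamma,\xi}$ is infinite.
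\end{proof}

Partition $\omega_1$ into stationary sets $E_\gamma$, for $\gamma<\omega_1$. For $\delta\in E_\gamma$ let $i_0=0$ and $i_{j+1}=d_\delta(i_j)$. Define a finite-to-one map $\pi_\delta:\omega\to\Delta$ by
\[
\pi_\delta(n)=(j,\ P_\gamma(n)\bmod 2^j)\qquad\text{for }i_j\le n<i_{j+1}.
\]

\begin{lemma}\label{rows}
If $P_\gamma$ splits $X$, then $\pi_\delta[X]$ contains infinitely many rows for all large $\delta\in E_\gamma$.
\end{lemma}
\begin{proof}
Choose $h(k)>k$ such that $P_\gamma$ takes all values below $2^k$ on $X\cap[k,h(k))$. For large $\delta$ there are infinitely many $k$ with $h(h(k))<d_\delta(k)$. If such a $k$ lies in $[i_j,i_{j+1})$, then $h(h(k))<i_{j+2}$. So either $[k,h(k))\subseteq[i_j,i_{j+1})$ or $[h(k),h(h(k)))\subseteq[i_{j+1},i_{j+2})$. Since $i_{j'}\ge j'$ for all $j'$, the set $\pi_\delta[X]$ contains row $j$ or row $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
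Fix a partition $\{e_n:n<\omega\}$ of $\omega$ into infinite sets. By recursion on $\delta$ we define sets $a_{\delta,\xi}$ for $\delta\le\xi<\omega_1$. Let $\la Y^\delta_i:i<\omega\ra$ enumerate the countably many sets
\[
\omega\setminus e_n\ \ (n<\omega),\qquad
\omega\setminus a_{\beta,\zeta}\ \ (\beta\le\zeta<\delta),\qquad
\pi_\beta^{-1}[T_\delta]\ \ (\beta<\delta).
\]
Put $Z^\delta_k=\bigcap_{i\le k}Y^\delta_i$ and
\[
a_{\delta,\xi}=\pi_\delta^{-1}[f_\xi]\cap\bigcup_{k<\omega}\bigl(Z^\delta_k\cap[k,d_\xi(k))\bigr).
\]
Then $a_{\delta,\xi}\subseteq^*Y^\delta_i$ for every $i$. Let $\mathcal A$ consist of the sets $e_n$ and those $a_{\delta,\xi}$ that are infinite.

\emph{$\mathcal A$ is almost disjoint.} By construction, $a_{\delta,\xi}$ is almost disjoint from each $e_n$ and from each $a_{\beta,\zeta}$ with $\beta\le\zeta<\delta$. If $\beta<\delta\le\zeta$, then $a_{\delta,\xi}\subseteq^*\pi_\beta^{-1}[T_\delta]$ and $a_{\beta,\zeta}\subseteq\pi_\beta^{-1}[f_\zeta]$, while $T_\delta\cap f_\zeta$ is finite. If $\xi\ne\zeta$, then $f_\xi\cap f_\zeta$ is finite, and hence so is $a_{\delta,\xi}\cap a_{\delta,\zeta}$.

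\emph{$\mathcal A$ is maximal.} Suppose $X$ is infinite and almost disjoint from all members of $\mathcal A$. Let $P_\gamma$ split $X$, and let $F\subseteq\omega_1$ be finite. For each color $t$, apply Lemma \ref{tower}(b) once for each $\beta\in F$, starting with $X\cap P_\gamma^{-1}\{t\}$. Since the $T_\xi$ increase modulo finite sets and there are countably many colors, we find $\xi(F)<\omega_1$ such that $P_\gamma$ splits
\[
X_F=X\cap\bigcap_{\beta\in F}\pi_\beta^{-1}[T_{\xi(F)}].
\]
By Lemma \ref{rows} there is $\eta(F)>\xi(F)$ such that $\pi_\delta[X_F]$ contains infinitely many rows for every $\delta\in E_\gamma$ above $\eta(F)$. As $E_\gamma$ is stationary, we can fix $\delta\in E_\gamma$ with $\eta(F)<\delta$ for all finite $F\subseteq\delta$.

For each $k$ there is a finite $F\subseteq\delta$ with $X_F\subseteq^*X\cap Z^\delta_k$. Here we use that $T_{\xi(F)}\subseteq^*T_\delta$, and that $X$ has finite intersection with all $e_n$ and all $a_{\beta,\zeta}$. Hence there is $h(k)$ such that $\pi_\delta[X\cap Z^\delta_k\cap[k,h(k))]$ contains a whole row.

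Choose $\xi\ge\delta$ with $d_\xi(k)>h(k)$ for infinitely many $k$. The selector $f_\xi$ meets every row, so for each such $k$ the set $X\cap a_{\delta,\xi}$ has a point ${\ge}k$. Thus $X\cap a_{\delta,\xi}$ is infinite, a contradiction. So $\mathcal A$ is a mad family of size at most $\aleph_1$.
\end{proof}

\section{Questions}\label{quest}

The Main Lemma needs at least $\theta^+$ names, so it says nothing about almost disjoint families of size $\theta$. This is why we assume $\theta<\mu$.

\begin{question}
Is $\aleph_1<\sfr=\bfr<\afr$ consistent relative to ZFC alone? Is $\pfr=\dfr<\afr$ consistent?
\end{question}

By Theorem \ref{zfc}, any model of $\bfr=\sfr=\aleph_1<\afr$ must satisfy $\sfr<\spr$. A positive answer to the next question would therefore show that there is no such model.

\begin{question}
Does ZFC prove $\spr\le\max\{\bfr,\sfr\}$?
\end{question}

\end{document}
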